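\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
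\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Global convergence of EM for multi-reference alignment]{Global convergence of randomly initialized EM for multi-reference alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study expectation-maximization (EM) for multi-reference alignment, in which a signal on an abelian group of odd order $d$ is observed under unknown shifts and Gaussian noise of level $\sigma$. At high noise the likelihood can have spurious local optima, and the available guarantees for EM in high dimension are local.

We prove a global guarantee. Suppose that the power spectrum of the signal is bounded above and below, and that its autocorrelation has small sidelobes. If $\sigma\ge d^C$ and there are $n\ge d^C\sigma^6$ samples, then EM started from pure noise converges to the maximum likelihood estimate in polynomially many iterations, with probability tending to one as $d\to\infty$. Recovery is abrupt: the iterates pass from being uncorrelated with the signal to being accurate at an explicit time of order $\sigma^4/\sqrt{d\log d}$. After a linear equalization of the data, the guarantee extends to all noise levels and to all signals whose Fourier coefficients are not too small. The proof follows the trajectory and does not require a benign landscape.
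\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In multi-reference alignment (MRA), a signal $\theta_*$ is estimated from independent samples
\begin{equation}\label{eq:model}
Y_i=x_i\cdot\theta_*+\sigma\eps_i,\qquad i=1,\ldots,n,
\end{equation}
where $x_i$ is an unobserved uniform shift and $\eps_i$ is standard Gaussian noise. This is the basic example of orbit recovery and a standard test case for cryo-electron microscopy (cryo-EM). For large $\sigma$, order $\sigma^6$ samples are necessary, and methods based on third moments attain this order in polynomial time \cite{BNR,PWBRS,BBMZS}. In applications, however, the usual method is to maximize the likelihood by EM \cite{Sigworth,Scheres}. The problem is non-convex, and it is natural to ask whether EM finds the maximizer without a good starting point.

Fan, Sun, Wang and Wu \cite{FSWW} approached this question through the likelihood landscape. For cyclic shifts on $\R^d$ at high noise, they showed that the landscape is benign for generic signals when $d\le5$. They also found open sets of signals with spurious local optima, for even $d\ge6$ and odd $d\ge53$. Their methods were extended in \cite{KB,FLSWX}. On the other hand, Bendory, Boumal, Ma, Zhao and Singer \cite{BBMZS} observed in experiments that a closely related objective is optimized successfully from random starts. Balanov, Huleihel and Bendory \cite{BHB} analyzed EM near the true signal. They identified the time scales $\sigma^2$ and $\sigma^4$, and showed that population EM preserves Fourier phases when there is no signal. Global convergence of EM is known for the group $\{\pm\Id\}$ \cite{XHM,DTZ,WZ}. For MRA, Weicht and Wein \cite{WW} recently remarked that they knew of no non-convex method proved to find the global optimum in polynomial time.

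In this work we prove such a guarantee, for ordinary EM with a single random initialization.

\subsection{The multi-reference alignment model}

Let $G$ be an abelian group of odd order $d$, with characters $\chi_k$ indexed by $k\in\widehat G$. A signal is a function $\theta:G\to\R^q$ with $1\le q\le d$ channels, and $(x\cdot\theta)(y)=\theta(y-x)$. Its orbit is $\O_\theta$. Classical MRA has $G=\mathbb Z/d\mathbb Z$ and $q=1$, and larger $q$ describes the rotation of an image sampled on $q$ rings. Fourier coefficients are written
\[f[k]=d^{-1/2}\sum_{x\in G}f(x)\overline{\chi_k(x)}.\]
The coefficient at $k=0$ decouples from the others \cite[Section 2.2]{FSWW}, and EM sets it to the sample mean in one step. We therefore take signals, noise and iterates in the subspace $\{\theta[0]=0\}$, which has dimension $D=q(d-1)$.

Up to a constant, the normalized negative log-likelihood is
\[R_n(\theta)=\frac{\|\theta\|^2}{2\sigma^2}-\frac1n\sum_{i=1}^n\log\E_x\exp\Big(\frac{\langle Y_i,x\cdot\theta\rangle}{\sigma^2}\Big),\]
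where $\E_x$ averages over $G$. A maximum likelihood estimate (MLE) $\hat\theta$ is a global minimizer of $R_n$. The EM iteration is
\begin{equation}\label{eq:EM}
\theta^{(j+1)}=\frac1n\sum_{i=1}^n\sum_{x\in G}\pi_i(x)\,(-x)\cdot Y_i=\theta^{(j)}-\sigma^2\nabla R_n(\theta^{(j)}),
\end{equation}
where $\pi_i$ is the law on $G$ proportional to $\exp(\langle Y_i,x\cdot\theta^{(j)}\rangle/\sigma^2)$. It never increases $R_n$.

Let $s_k=\|\theta_*[k]\|^2$ be the power spectrum. We normalize $\|\theta_*\|^2=\sum_ks_k=d$, and set $v=d^{-1}\sum_ks_k^2$.

\begin{definition}
Let $B\ge1$ and $\kappa\in(0,1/4]$. The signal $\theta_*$ is {\bf $(B,\kappa)$-broadband} if
\[B^{-1}\le s_k\le B\quad\text{for all }k\ne0,\qquad|\langle\theta_*,x\cdot\theta_*\rangle|\le d^{-\kappa}\|\theta_*\|^2\quad\text{for all }x\ne0.\]
\end{definition}

A condition like the first one is used in the minimax theory of \cite{DFZ}. Neither condition restricts the Fourier phases. Every signal with a flat spectrum is broadband. By Hoeffding's inequality, so is a typical signal whose $s_k$ are i.i.d.\ (up to $s_{-k}=s_k$) in a compact subinterval of $(0,\infty)$. A standard Gaussian signal with $q\ge\log d$ channels is, after normalization, $(100,1/4)$-broadband with probability $1-o(1)$, by the Chernoff and Bernstein bounds for the Gamma variables $s_k$. Thus for $q\ge\log d$ the class contains all but a vanishing fraction of the sphere.

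\subsection{Overview of results}

Let $\theta_*$ be broadband, let $\sigma\ge d^C$ and $n\ge d^C\sigma^6$, and let $\theta^{(0)}$ be Gaussian noise. The following statements hold with probability $1-o(1)$ as $d\to\infty$.\\

\noindent{\bf Convergence to the MLE.} We show in Theorem \ref{thm:main} that the MLE is unique up to shifts, and that
\[\dist(\theta^{(j)},\O_{\hat\theta})\le\exp(-j/\sigma^4)\qquad\text{for all }j\ge\sigma^7.\]
The dependence of $n$ on $\sigma$ is optimal.\\

\noindent{\bf The time of recovery.} Statistical accuracy is reached much earlier, at iteration
\begin{equation}\label{eq:jstar}
j_*=\frac{4\sigma^4}{\sqrt{2v\,d\log d}}.
\end{equation}
Fix $\delta>0$. Between iterations $\delta j_*$ and $(1-\delta)j_*$, the iterate is nearly orthogonal to every shift of $\theta_*$. From iteration $(1+\delta)j_*$ on, its relative error is at most $\delta$. Thus EM has a long plateau followed by a sudden recovery.\\

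\noindent{\bf General signals and noise levels.} A preliminary estimate of the power spectrum can be used to flatten it. Corollary \ref{cor:general} shows that EM on the filtered data recovers every signal with $\min_{k\ne0}s_k\ge d^{-2}$, at every noise level, from polynomially many samples. This includes typical single-channel Gaussian signals.\\

\noindent{\bf The phase flow.} EM first matches the power spectrum. The Fourier phases then follow the gradient flow of the surrogate objective of \cite{FSWW}. The core of the paper is Theorem \ref{thm:flow}, which shows that this flow reaches the truth from uniformly random phases. Under the flow, the normalized cross-correlation $U$ between the iterate and the signal satisfies
\[\dot U(x)=\tfrac12U(x)^2+Z(x),\]
where $Z$ is an interaction term. Without $Z$, the highest initial peak would blow up first, as in power iteration for orthogonal tensors \cite{AGHKT}. Here $Z$ is a nonlinear function of the whole trajectory, and our bound on its effect is larger than the gap between the two highest peaks.

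We handle this in two steps. First, we control $Z$ by concentration of measure and shift symmetry, using a sharp estimate for the expansion of the flow. Second, we perturb the initial point so as to favor whichever peak is going to lead. The perturbation changes the uniform measure negligibly, but it separates that peak from all others.\\

\noindent{\bf What is not proved.} We do not optimize $C$ or the exponent $7$. We do not decide whether the landscape is benign for broadband signals. Unfiltered single-channel Gaussian signals are not broadband. Groups of even order have real characters, whose signs produce spurious optima \cite{FSWW}, and they are not treated. Neither are the continuous groups of cryo-EM.

\subsection{Notation}

Constants $C,c>0$ depend only on $B,\kappa$ and the accuracy $\delta$, and may change between occurrences. We assume that $d$ is large in terms of these, and $o(1)$ is uniform in all other parameters. For $f:G\to\C$, $\|f\|_p$ is the $\ell^p$ norm, $\|f\|=\|f\|_2$, and $\|f\|_{L^p}=d^{-1/p}\|f\|_p$. For matrices, $\|\cdot\|$ is the operator norm. Products of functions are pointwise. The indicator of $x$ is $\1_x$, and $f^\circ$ is $f$ with its value at $0$ replaced by zero. When two points carry subscripts $1$ and $2$, we write $\Delta f=f_1-f_2$. The set $\cI$ contains one element of each pair $\{k,-k\}$ with $k\ne0$. We put
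\[M=\sqrt{\log d},\qquad m=\sqrt{2v\log d},\qquad\omega=M^{-1/5}.\]
Note that $1\le v\le B$.

\section{Preliminaries}

\subsection{The phase flow}

Let $\T$ be the torus of phases $t=(t_k)_{k\in\widehat G}$ with $t_{-k}=-t_k$ and $t_0=0$. Write $z_k=e^{\ii t_k}$, and define
\[U(x)=d^{-1/2}\sum_ks_kz_k\chi_k(x),\qquad H_k=U^2[k],\qquad\Omega_x=1-d^{-1/2}U(x).\]
If $\theta[k]=z_k\theta_*[k]$ for all $k$, then $\langle\theta,x\cdot\theta_*\rangle=\sqrt d\,U(x)$ and $\|\theta-x\cdot\theta_*\|^2=2d\,\Omega_x$. The {\bf phase flow} is
\begin{equation}\label{eq:flow}
\dot t_k=\Im(\bar z_kH_k),
\end{equation}
where the dot is a derivative in a time $\tau$.

Give tangent vectors the inner product $\langle\alpha,\alpha'\rangle_s=\sum_ks_k\alpha_k\alpha'_k$, whose norm is equivalent to the Euclidean one. For real $f$, let $(Ef)_k=\Im(\bar z_kf[k])$ and $e_x=E\1_x$. In particular $(e_0)_k=-d^{-1/2}\sin t_k$. The adjoint $E^*$ is the derivative of $t\mapsto U$. So (\ref{eq:flow}) reads $\dot t=E(U^2)$, and is the gradient flow that increases $\frac13\sum_xU(x)^3$.

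Let $\Gamma=E^*E$. Then $\Gamma(x,y)=d^{-1}\sum_ks_k\Im(z_k\chi_k(x))\Im(z_k\chi_k(y))$, so $\Gamma=\frac12\Id+N$ with
\begin{equation}\label{eq:N}
N(x,y)=\frac1{2d}\sum_k(s_k-1)\chi_k(x-y)-\frac{W(x+y)}{2\sqrt d},\qquad W=d^{-1/2}\sum_ks_kz_k^2\chi_k.
\end{equation}
The first term is at most $\frac12d^{-\kappa}$ in absolute value, by the broadband condition. Define
\[Z=N(U^2),\qquad V_k=N(U\bar\chi_k),\qquad L(x)=\|N(x,\cdot)\,U\|.\]
Since $N$ is symmetric,
\begin{equation}\label{eq:Udot}
\dot U=\tfrac12U^2+Z,\qquad\dot H_k=d^{-1/2}\sum_y\big(\bar\chi_kU^3+2V_kU^2\big)(y).
\end{equation}
Also $2V_k[l]=(s_l-1)s_{l+k}z_{l+k}-s_ls_{k-l}z_l^2z_{k-l}$. Parseval's identity and Cauchy-Schwarz then give, at all points of $\T$,
\begin{equation}\label{eq:basic}
\begin{gathered}
\|U\|_{L^2}+\|V_k\|_{L^2}+\|E\|+\|N\|\le C,\\
\|\Delta U\|+\|\Delta W\|+\|\Delta V_k\|+|\Delta H_k|+\sqrt d\,\|\Delta N(x,\cdot)\|\le C\|\Delta z\|.
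\end{gathered}
\end{equation}
We will also use $\Lambda(t)=\|U\|_\infty+\max_{k\ne0}|H_k|$. It controls the Lipschitz constant of the flow:
\begin{equation}\label{eq:Lip}
\|E_1(U_1^2)-E_2(U_2^2)\|\le C(\Lambda(t_1)+1)\|\Delta z\|\qquad\text{if }\|\Delta z\|\le1.
\end{equation}

\subsection{Concentration of stationary fields}

An element $a\in G$ acts on $\T$ by $z_k\mapsto\chi_k(a)z_k$. This action preserves the uniform law and commutes with the flow. Call a map $F$ from an invariant subset of $\T$ to $\R^G$ {\bf stationary} if the action of $a$ sends $F$ to $F(\cdot+a)$. The maps $U$, $Z$, $L$ and $|V_k|$ are stationary. So are the real functions of $x$ given by $W(2x)$, $\Re(\chi_k(x)H_k)$ and $\Re(\chi_k(x)\dot H_k)$.

\begin{lemma}\label{lem:conc}
Let $F$ be stationary on an invariant measurable set $\cG\subseteq\T$, let $\bar F=\E_xF(x)$, and let $t$ be uniform on $\T$.
\begin{enumerate}[(a)]
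\item If $|\Delta F(x)|\le K\|\Delta z\|$ on $\cG$ for all $x$, then $\P[t\in\cG,\ \|F-\bar F\|_\infty>CKM]\le d^{-100}$.
\item If $\|\Delta F\|\le K\|\Delta z\|$ on $\cG$, then $\P[t\in\cG,\ \|F-\bar F\|_{L^{102}}>CK]\le d^{-100}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $F$ to $\T$ with the same Lipschitz bound, coordinatewise by McShane's theorem in (a) and by Kirszbraun's theorem in (b). Averaging over the action of $G$ makes the extension stationary and does not change it on $\cG$. All coordinates now have a common mean $\mu$.

The uniform law on $\T$ is a $C$-Lipschitz image of a standard Gaussian law. Hence any $K$-Lipschitz function deviates from its mean by $r$ with probability at most $2e^{-cr^2/K^2}$ \cite{Ledoux}. A union bound gives (a) with $\mu$ in place of $\bar F$. In (b), the function $\|F-\mu\|_{L^{102}}$ has mean at most $CK$ and is $Kd^{-1/102}$-Lipschitz, which gives the bound with $\mu$. Finally, $|\bar F-\mu|\le\|F-\mu\|_{L^p}$ for all $p\ge1$.
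\end{proof}

For $k\ne0$ and $w\in\C$, the function $\Re(\chi_k(x)w)$ has average zero and maximum at least $|w|/2$, because $\chi_k$ has order at least $3$. So part (a) also bounds $|H_k|$ and $|\dot H_k|$.

\subsection{The initial phases}

Write $b=\max_xU(x)$.

\begin{lemma}\label{lem:init}
With probability $1-o(1)$, a uniform $t\in\T$ has the following shift-invariant properties.
\begin{enumerate}[(a)]
\item $b=(1+o(1))m$ and $\|U\|_\infty\le m+1$.
\item The set $S=\{x:U(x)>(1-\kappa/5)m\}$ has at most $d^{\kappa/2}$ elements.
\item $\|U\|_{L^4}\le C$ and $\max_{k\ne0}|H_k|\le CM$.
\item For all $x$ and $1\le|l|\le d$,
\[\Big|d^{-1/2}\sum_{k\ne0}z_k\chi_k(x)\Big|\le CM,\qquad\Big|d^{-1}\sum_ks_kz_k^l\chi_k(x)\Big|\le d^{-1/4}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (c) follows from Lemma \ref{lem:conc} and (\ref{eq:basic}), and (d) from Hoeffding's inequality. For a uniform angle $\alpha$, $\log\E e^{r\cos\alpha}$ is at most $r^2/4$ and equals $r^2/4+O(r^4)$. Hence $\E e^{\lambda U(x)}\le e^{\lambda^2v/2}$, with equality up to a factor $1+o(1)$ for $|\lambda|\le CM$. This gives the upper bounds in (a). It also gives $\E|S|\le d^{2\kappa/5}$, and so (b).

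For the lower bound in (a) we use a truncated second moment. Fix $a\in(0,1)$, let $\lambda=am/v$, so that $e^{\lambda^2v/2}=d^{a^2}$, and set
\[X=\sum_xe^{\lambda U(x)}\1\{|U(x)-\lambda v|\le M^{1/2}\}.\]
The moment generating function at $\lambda\pm1$ shows that the truncation is negligible, so $\E X=(1+o(1))d^{1+a^2}$. For each $x$, the covariances of $U(x)$ and $U(y)$ have squared sum over $y$ equal to $d^{-1}\sum_ks_k^4\le C$. So at most $CdM^6$ pairs have covariance above $M^{-3}$. Each such pair contributes at most $d^{3a^2}e^{\lambda M^{1/2}}$ to $\E X^2$, and each other pair at most $(1+o(1))d^{2a^2}$. Thus $\E X^2=(1+o(1))(\E X)^2$, and with probability $1-o(1)$ we have $X>0$ and $b\ge am-M^{1/2}$. Now let $a\to1$ slowly.
\end{proof}

\subsection{Near-maximizers of the cubic objective}

Define
\[\cD(t)=d^{-2}\sum_{i+j+k=0}s_is_js_k\big(1-\cos(t_i+t_j+t_k)\big),\]
so that $\sum_xU(x)^3=\mathrm{const}-d^{3/2}\cD(t)$.

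\begin{lemma}\label{lem:D}
We have $c\min_x\Omega_x-C/d\le\cD\le C\min_x\Omega_x$. If $\cD\le d^{-3}$, then after a shift, $\max_k|z_k-1|\le Cd\sqrt\cD$.
\end{lemma}
\begin{proof}
Note that $\Omega_0=d^{-1}\sum_ks_k(1-\cos t_k)$. The upper bound follows from shift invariance and $1-\cos(t_i+t_j+t_k)\le3\sum_{l\in\{i,j,k\}}(1-\cos t_l)$. For the lower bound, let $f=d^{-1}\sum_{k\ne0}z_k\chi_k$. Then $\sum_xf(x)^2\le1$ and $\max f\ge0$, so
\[B^3\cD\ge\frac{(d-1)(d-2)}{d^2}-\sum_xf(x)^3\ge1-\frac3d-\max_xf(x).\]
It remains to use $1-1/d-f(x)\ge\Omega_x/B$.

If $\cD\le d^{-3}$, we may shift so that $\Omega_0\le C/d$. Then all but $C$ of the phases lie in $[-0.1,0.1]$. Each sum $t_i+t_j+t_k$ over nonzero $i,j,k$ with $i+j+k=0$ is within $Cd\sqrt\cD$ of $2\pi\mathbb Z$. Hence every phase lies in $[-0.3,0.3]$. Now use the triple $(k,k,-2k)$, where $k$ maximizes $|t_k|$.
\end{proof}

\section{Analysis of the phase flow}

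\begin{theorem}\label{thm:flow}
Let $\theta_*$ be $(B,\kappa)$-broadband, let $\delta>0$, and start (\ref{eq:flow}) from a uniform point of $\T$. With probability $1-o(1)$, both of the following hold.
\begin{enumerate}[(a)]
\item There is a time $\tau_1=(2+o(1))/m$ such that $\Lambda\le(\log d)^2$ on $[0,\tau_1]$ and $\int_0^{\tau_1}\Lambda\,d\tau\le C\log d$.
\item There is a time $\tau_3\le(2+o(1))/m$ at which $\min_x\Omega_x\le\delta$, and $\int_0^{\tau_3}\Lambda\,d\tau\le C\log d$.
\end{enumerate}
\end{theorem}

We follow the highest peak of $U$ through three ranges. Section \ref{sec:regular} takes it from $m$ to $M^{3.2}$, Section \ref{sec:select} to order $d^{1/3}$, and Section \ref{sec:growth} to nearly $\sqrt d$.

\subsection{Regular trajectories}\label{sec:regular}

Write $A=b/M$. The set $S$ always refers to time $0$.

\begin{definition}
A trajectory is {\bf regular} on $[0,\tau_*]$ if its initial point satisfies the conclusions of Lemma \ref{lem:init} and, throughout this interval, $b\le M^{3.2}$ and
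\begin{gather*}
\text{(R1)}\ \ \|W\|_\infty\le d^{1/4},\qquad
\text{(R2)}\ \ \max_k\|V_k\|_{L^{102}}\le M^{0.01}A^2,\qquad
\text{(R3)}\ \ \|L\|_\infty\le M^{0.01},\\
\text{(R4)}\ \ \|Z\|_\infty\le\omega b^2,\qquad
\text{(R5)}\ \ \max_{k\ne0}|\dot H_k|\le\omega b^2.
\end{gather*}
\end{definition}

By (\ref{eq:N}), condition (R1) implies $|N(x,y)|\le d^{-\kappa}$. Hence for any $S'\subseteq G$ with $|S'|\le2d^{\kappa/2}$ and any tangent vector $\alpha$,
\begin{equation}\label{eq:half}
\sum_{y\in S'}(E^*\alpha)(y)^2\le\big(\tfrac12+2d^{-\kappa/2}\big)\|\alpha\|_s^2.
\end{equation}

\begin{lemma}\label{lem:regular}
Suppose a trajectory is regular on $[0,\tau_*]$, and let $u(\tau)=\int_0^\tau b$. Then on this interval:
\begin{enumerate}[(a)]
\item $\dot b=(\frac12+O(\omega))b^2$ almost everywhere, $\tau\le C/M$, and $u=2\log(b/b(0))+o(1)$.
\item There is a function $\beta(\tau)$ with $\omega b\le\beta\le Cb$ and $\int\beta\le C$, such that $U\ge-\beta$ everywhere, $U\le\beta$ outside $S$, and $|H_k|\le\beta$ for $k\ne0$.
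\item $\|U\|_{L^4}\le C$, $\|\dot z\|\le C\sqrt d$, and $\|V_k\|_{L^4}\le CM^{0.7}$.
\item If $U(x)=b$ at time $\tau_*$, then $U(x)\ge(1-8\omega)b$ at all earlier times.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (\ref{eq:Udot}) and (R4), since $\omega\log M\to0$. In particular $b$ increases, $1\le A\le M^{2.2}$, and $u\le C\log M$.

For a site $y$, let $r=U(y)/b$. While $r\in[0,1]$,
\[\frac{dr}{du}\le-\tfrac12r(1-r)+2\omega.\]
The right side is negative at $r=1-8\omega$, which proves (d). If $y\notin S$, then initially $r\le1-\kappa/10$, and $(1-\kappa/10)e^{-\kappa u/40}+80\omega/\kappa$ is a supersolution. Next, $\int_0^\tau b^2\le3b$, so (R4) and (R5) give $-U\le CM+3\omega b$ and $|H_k|\le CM+3\omega b$. Since $M\le b(0)\le be^{-u/3}$, part (b) holds with $\beta=Cb\,(e^{-\kappa u/40}+\omega)$.

For (c), let $Y=\|U\|_{L^4}$. Then $\|Z\|_{L^4}^2\le\|Z\|_{L^2}\|Z\|_\infty\le CY^2\omega b^2$. Therefore
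\[\frac{d}{d\tau}Y^4=2\E_xU^5+4\E_xU^3Z\le2\beta Y^4+\frac{2|S|b^5}d+C\omega^{1/2}bY^4.\]
Gr\"onwall's inequality gives $Y\le C$, and then $\|\dot z\|\le\|U^2\|\le C\sqrt d$.

Finally, cut time into intervals on which $b$ doubles. An interval starting at $b=AM$ has length at most $C/(AM)$. By (\ref{eq:basic}) and (R2), an increment of $V_k$ within it has $L^2$ norm at most $C/(AM)$ and $L^{102}$ norm at most $CM^{0.01}A^2$. Since $\frac14=\frac{0.49}2+\frac{0.51}{102}$, its $L^4$ norm is at most $CA^{0.53}M^{-0.48}$. These bounds sum geometrically to at most $CM^{0.7}$, and initially $\|V_k\|_{L^4}\le CM^{0.01}$.
\end{proof}

The next lemma bounds the expansion of the flow. The exponent $2$ matters, because it matches the size $b^2$ of the main term in (\ref{eq:Udot}).

\begin{lemma}\label{lem:stable}
If two trajectories are regular on $[0,\tau]$ and $b_1(\tau),b_2(\tau)\le\bar b$, then
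\[\|\Delta z(\tau)\|\le C(\bar b/M)^2\|\Delta z(0)\|.\]
\end{lemma}
\begin{proof}
Let $\zeta=\Delta z$ and $\nu_k=\Re(\bar z_kH_k)$, so that $\dot z_k=H_k-\nu_kz_k$. Coordinatewise, $\Re(\bar\zeta z_1)=-\Re(\bar\zeta z_2)=|\zeta|^2/2$. By Parseval's identity,
\[\frac12\frac d{d\tau}\|\zeta\|_s^2=\sum_y(U_1+U_2)(\Delta U)^2-\frac12\sum_ks_k(\nu_{1,k}+\nu_{2,k})|\zeta_k|^2.\]
Let $S'=S_1\cup S_2$. The second sum and the terms $y\notin S'$ contribute at most $C(\beta_1+\beta_2)\|\zeta\|_s^2$. We claim that
\[\sum_{y\in S'}(\Delta U)^2\le\big(\tfrac12+Cd^{-\kappa/2}\big)\|\zeta\|_s^2.\]
The left side is at most $Cd^{1/8}M^7$, so this is clear if $\|\zeta\|_s\ge d^{1/8}$. Otherwise write $\zeta=\ii z_1\alpha+z_1|\zeta|^2/2$ with $\alpha=\Im(\bar z_1\zeta)$. Then $\Delta U$ differs from $E_1^*\alpha$ by at most $d^{-1/2}\|\zeta\|_s^2$ at each site, and the claim follows from (\ref{eq:half}).

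So $\log\|\zeta\|_s$ grows at rate at most $\frac12(b_1+b_2)+C(\beta_1+\beta_2)$. Integrate, using Lemma \ref{lem:regular}(a) and (b).
\end{proof}

\begin{lemma}\label{lem:bootstrap}
With probability $1-o(1)$, the trajectory is regular up to a time $\tau_1=(2+o(1))/m$ at which $b=M^{3.2}$.
\end{lemma}
\begin{proof}
Fix a time $\tau>0$ and a level $\bar b\le2M^{3.2}$. Let $\cG$ be the invariant set of initial points that are regular on $[0,\tau]$ and have $b(\tau)\le\bar b$. We bound the Lipschitz constants of the quantities in (R1)--(R5), as functions of the state $z(\tau)$.

For $W$ and $V_k$ the constant is $C$, by (\ref{eq:basic}). For $L$,
\[|\Delta L(x)|\le\|\Delta N(x,\cdot)\|\,\|U_1\|_\infty+d^{-\kappa}\|\Delta U\|\le Cd^{-\kappa}\|\Delta z\|.\]
For $Z$ and $\dot H_k$, we use the identity
\[\Delta(fU^2)=(f_1U_1+f_2U_2)\Delta U+(\Delta f)\,U_1U_2.\]
Taking $f=N(x,\cdot)$ gives
\[|\Delta Z(x)|\le(L_1(x)+L_2(x))\|\Delta U\|+\|\Delta N(x,\cdot)\|\,\|U_1U_2\|\le CM^{0.01}\|\Delta z\|.\]
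Taking $f=V_k$ in (\ref{eq:Udot}), and using $\|V_kU\|_{L^2}\le\|V_k\|_{L^4}\|U\|_{L^4}$ and $|\Delta(U^3)|\le2(U_1^2+U_2^2)|\Delta U|$, gives
\[|\Delta\dot H_k|\le CM^{0.7}\|\Delta z\|.\]

By Lemma \ref{lem:stable}, as functions of the initial point in $\cG$, these quantities have Lipschitz constants larger by at most a factor $C(\bar b/M)^2$. The averages over $x$ of $W(2x)$, $|V_k|$, $L$ and $Z$ are all $O(1)$. For $L$, this is because $\E_xL(x)^2=d^{-1}\sum_yU(y)^2\|N(\cdot,y)\|^2$. Recall also that $x\mapsto2x$ is a bijection. We apply Lemma \ref{lem:conc}(b) to $|V_k|$ and Lemma \ref{lem:conc}(a) to the other fields. Outside a set of probability $d^{-98}$, every point of $\cG$ with $b(\tau)\ge\bar b/2$ then satisfies, at time $\tau$,
\begin{equation}\label{eq:improved}
\|W\|_\infty\le CA^2M,\quad\|V_k\|_{L^{102}}\le CA^2,\quad\|L\|_\infty\le C,\quad\|Z\|_\infty\le Cb^2M^{-0.99},\quad|\dot H_k|\le Cb^2M^{-0.3}.
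\end{equation}
The same argument proves (\ref{eq:improved}) at $\tau=0$ if we treat the five bounds in order, since each uses only Lemma \ref{lem:init} and the preceding ones.

Take a union bound over $\tau\in d^{-20}\mathbb Z\cap[0,1]$ and over dyadic $\bar b$. The bounds (\ref{eq:improved}) are stronger than (R1)--(R5) by more than a factor $2$, and every quantity involved changes at rate at most $d^{10}$. So regularity passes from each grid time to the next, until $b$ reaches $M^{3.2}$. The value of $\tau_1$ follows from $\frac{d}{d\tau}(1/b)=-\frac12+O(\omega)$.
\end{proof}

\subsection{Selection of a single peak}\label{sec:select}

At time $\tau_1$, several peaks might still have comparable heights. We break such ties with the maps
\[\psi_x(t)=t+\eta\,e_x(t),\qquad\eta=M^{-1.1}.\]

\begin{lemma}\label{lem:select}
Let $t$ be a trajectory as in Lemma \ref{lem:bootstrap}, with $U(x)=b$ at time $\tau_1$. Let $\wt t$ be the trajectory started from $\psi_x(t(0))$. Then there is a time $\tau_2<\tau_1$ such that:
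\begin{enumerate}[(a)]
\item At $\tau_2$ we have $\wt U(x)\ge d^{1/3}/3$, $\|\wt U\1_{G\setminus\{x\}}\|_4=o(\wt U(x))$, $\Lambda(\wt t)\le C\wt U(x)$, and $\|\wt z-z(0)\|=o(\sqrt d)$.
\item $\int_0^{\tau_2}\Lambda(\wt t)\le C\log d$.
\item The first time that $\max\wt U$ reaches $d^{1/4}$, it does so only at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, take $x=0$. Quantities without a tilde belong to the regular trajectory. Write
\[\wt t-t=\xi e_0+\rho,\qquad\dot\xi=\wt U(0)^2-U(0)^2,\qquad\xi(0)=\eta,\quad\rho(0)=0.\]
Let $R=\|\rho\|_s$ and $\vartheta=d^{-\kappa/3}$. We work on the maximal subinterval of $[0,\tau_1]$, starting at $0$, on which $0<\xi\le d^{1/3}$ and $R\le\omega\xi$.

\emph{Step 1: the change in $U$ and $H$.} Decompose
\[\wt U-U=\tfrac12\xi\1_0+X,\qquad X=\xi N(\cdot,0)+Q+P.\]
Here $Q$ is the second-order Taylor remainder for the move from $t$ to $t+\xi e_0$, and $P$ is the change in $U$ from $t+\xi e_0$ to $\wt t$. Since $\|e_0\|_\infty\le d^{-1/2}$,
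\[\|Q\|\le C\xi^2d^{-1/2}\le C\xi d^{-1/6},\qquad\|P\|\le CR,\qquad\|P-E^*\rho\|_\infty\le Cd^{-1/2}(R^2+\xi R).\]
The last bound gives $\|(P-E^*\rho)\1_S\|\le\vartheta R$. Also $\|N(\cdot,0)\|_4\le Cd^{-\kappa/2}$. Hence
\begin{equation}\label{eq:X}
\|X\|\le C\xi,\qquad\|X\|_4\le C(\vartheta\xi+R)\le C\omega\xi.
\end{equation}
With Lemma \ref{lem:regular}(d), this yields
\begin{equation}\label{eq:xi}
\dot\xi=\big(2U(0)+\tfrac12\xi+X(0)\big)\big(\tfrac12\xi+X(0)\big)=(1+O(\omega))\big(b+\tfrac14\xi\big)\xi.
\end{equation}
Next, expand $\wt U^2-U^2=2U(\wt U-U)+(\wt U-U)^2$ to get
\[\wt H_k-H_k=d^{-1/2}\xi\big(U(0)+2V_k(0)\big)+O\big(\|Q\|+\|P\|+\xi^2d^{-1/2}\big).\]
By (R2), $|V_k(0)|\le d^{1/102}M^5$. Therefore
\begin{equation}\label{eq:Htilde}
|\wt H_k|\le\beta+C(R+\vartheta\xi)\qquad\text{for }k\ne0.
\end{equation}

\emph{Step 2: the growth of $R$.} From the definitions,
\[\dot\rho=E\big((2UX+X^2)^\circ\big)+(\wt E-E)(\wt U^2)-\xi\dot e_0.\]
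The last term has norm at most $C\xi$, by Lemma \ref{lem:regular}(c). The $k$th entry of the middle term is at most $(|\rho_k|+\xi d^{-1/2})|\wt H_k|$, and $\|\wt U^2\|\le C(\sqrt d+\xi^2)$. By (\ref{eq:Htilde}), that term has norm at most $C(\beta+\omega\xi)R+C\xi+C\vartheta\xi^2$.

The inner product of the first term with $\rho$ is $\sum_{y\ne0}(E^*\rho)(2UX+X^2)$. We bound its parts as follows.
\begin{itemize}
\item The part $X^2$ contributes at most $CR\|X\|_4^2\le CR(\vartheta\xi^2+\omega\xi R)$.
\item The part $2U(\xi N(\cdot,0)+Q)$ contributes at most $CR(\xi L(0)+b\|Q\|)\le CRM^{0.01}\xi$.
\item The part $2UP$ contributes at most $C\beta R^2$ outside $S$.
\item On $S$, replacing $P$ by $E^*\rho$ costs $Cb\vartheta R^2$. Then (\ref{eq:half}) bounds this part by $(b+C\beta)R^2$.
\end{itemize}
Altogether,
\[\dot R\le(b+C\beta+C\omega\xi)R+CM^{0.01}\xi+C\vartheta\xi^2.\]
By (\ref{eq:xi}), $\dot\xi/\xi\ge b-C\beta+\xi/5$. The terms $b$ therefore cancel in the equation for the ratio:
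\[\frac d{d\tau}\frac R\xi\le C\beta\frac R\xi+CM^{0.01}+C\vartheta\xi.\]
We have $\int\beta\le C$ and $\tau\le C/M$, and (\ref{eq:xi}) gives $\int\xi\le5\log(\xi/\eta)\le C\log d$. So
\[R/\xi\le C(M^{-0.99}+\vartheta\log d)<\omega/2.\]
Thus the interval can end only when $\xi=d^{1/3}$ or $\tau=\tau_1$.

\emph{Step 3: $\xi$ reaches $d^{1/3}$ first.} By (\ref{eq:xi}) and Lemma \ref{lem:regular}(a), $\xi\ge\eta e^{(1-C\omega)u}\ge c\eta A^2$. If the interval lasts until $b=\frac12M^{3.2}$, then at that time $\xi\ge cM^{3.3}$. As $\dot\xi\ge\xi^2/5$, the level $d^{1/3}$ is reached within a further time $CM^{-3.3}$. But $b$ needs time at least $M^{-3.2}$ to double. So $\xi=d^{1/3}$ at some $\tau_2<\tau_1$.

On $[0,\tau_2]$, the bounds (\ref{eq:X}) and (\ref{eq:Htilde}) give
\[\wt U(0)\ge\xi/3,\qquad\|\wt U^\circ\|_\infty\le C(b+\omega\xi),\qquad\|\wt U^\circ\|_4\le C(d^{1/4}+\omega\xi),\qquad\Lambda(\wt t)\le C(b+\xi).\]
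Also $\|\wt z-z(0)\|\le C\xi+C\sqrt d/M$. These imply (a), (b) and (c).
\end{proof}

\subsection{Growth of the selected peak}\label{sec:growth}

\begin{lemma}\label{lem:growth}
In the setting of Lemma \ref{lem:select}, there is a time $\tau_3\le\tau_2+Cd^{-1/6}$ at which $\Omega_x(\wt t)\le\delta$, and $\int_{\tau_2}^{\tau_3}\Lambda(\wt t)\le C\log d$.
\end{lemma}
\begin{proof}
Take $x=0$, let $t^0$ be the initial point of the regular trajectory, and drop the tildes. Let $\phi_\gamma$ be the flow of $\phi'=-\sin\phi$ on the circle, applied coordinatewise on $\T$. Choose $\gamma_0$ so that the circular mean of $1-\cos\phi_{\gamma_0}$ is at most $\delta/2$. Let $g(\gamma)$ be the circular mean of $\sin^2\phi_\gamma$, and let $g_0>0$ be its minimum on $[0,\gamma_0]$.

By Lemma \ref{lem:init}(d), the broadband condition, and trigonometric approximation, every continuous function $f$ on the circle with mean $\bar f$ satisfies
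\[d^{-1}\sum_ks_kf(t_k^0)\chi_k(y)=\bar f\,\1_0(y)+o(1),\]
uniformly in $y$ and over compact families of $f$. Apply this to $f=e^{\ii\phi_\gamma}\sin\phi_\gamma$. At the point $\phi_\gamma(t^0)$ we obtain $\Gamma(y,0)=g(\gamma)\1_0(y)+o(1)$, uniformly for $\gamma\le\gamma_0$. As $\|\Gamma(\cdot,0)\|\le C$, also $\|\Gamma(\cdot,0)^\circ\|_4=o(1)$ there. Similarly, $\Omega_0(\phi_{\gamma_0}(t^0))\le\delta/2+o(1)$.

Along the trajectory, define
\[a=U(0),\qquad p=\|U^\circ\|_4/a,\qquad\gamma=d^{-1/2}\int_{\tau_2}^\tau a^2,\qquad\Theta=d^{-1/2}\dist\big(t,\phi_\gamma(t^0)\big).\]
At time $\tau_2$, both $p$ and $\Theta$ are $o(1)$. Split $U^2=a^2\1_0+(U^\circ)^2$, where the second part has norm $a^2p^2$. By (\ref{eq:basic}), $\Gamma(\cdot,0)$ is within $C\Theta$ of its value at $\phi_\gamma(t^0)$. Put $\epsilon=o(1)+\Theta+p^2$. The equations $\dot t=E(U^2)$ and $\dot U=\Gamma U^2$ give
\[\frac{d\Theta}{d\gamma}\le\Theta+p^2,\qquad\dot a=a^2\big(g(\gamma)+O(\epsilon)\big),\qquad\frac d{d\tau}\|U^\circ\|_4\le Ca^2\epsilon.\]
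While $\epsilon$ is small, it follows that $\dot a\ge g_0a^2/2$ and $\dot p\le a(C\epsilon-g_0p/2)$.

Fix a sufficiently small constant $p_0$. We claim that $p\le p_0$ and $\Theta\le p_0^{3/2}$ for all $\gamma\le\gamma_0$. Indeed, while these bounds hold, $\Theta\le e^{\gamma_0}(o(1)+p_0^2)<p_0^{3/2}$, and $\dot p<0$ whenever $p=p_0$. Since $a$ increases, $\gamma$ reaches $\gamma_0$ at a time $\tau_3\le\tau_2+Cd^{-1/6}$. At that time $\Omega_0\le\delta/2+o(1)+C\Theta\le\delta$.

Finally, $\|U\|_\infty\le a$, and by (\ref{eq:basic}) each $H_k$ changes by at most $C\int\|\dot z\|\le C\int a^2\le Ca$. So $\Lambda\le Ca$, and $\int a\le C\int\dot a/a\le C\log d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Part (a) follows from Lemmas \ref{lem:bootstrap} and \ref{lem:regular}.

For (b), partition the event of Lemma \ref{lem:bootstrap} into sets $\cG_x$ according to a site $x$ that maximizes $U$ at time $\tau_1$. By Lemmas \ref{lem:select} and \ref{lem:growth}, every initial point in $\psi_x(\cG_x)$ satisfies (b). These images are disjoint, because Lemma \ref{lem:select}(c) recovers $x$ from the perturbed trajectory. Each $\psi_x$ is a diffeomorphism of $\T$, with Jacobian
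\[\prod_{k\in\cI}\Big(1-\frac\eta{\sqrt d}\Re(z_k\chi_k(x))\Big)=\exp\Big(-\frac\eta{2\sqrt d}\sum_{k\ne0}z_k\chi_k(x)+O(\eta^2)\Big).\]
On $\cG_x$ this is $1+o(1)$, by Lemma \ref{lem:init}(d) and $\eta M\to0$. So the images have total measure $(1+o(1))\sum_x\P[\cG_x]=1-o(1)$.
\end{proof}

\section{Analysis of EM at high noise}

\begin{theorem}\label{thm:main}
For every $B\ge1$, $\kappa\in(0,1/4]$ and $\delta\in(0,1/2)$, there is a constant $C_*$ with the following property. Let $\theta_*$ be $(B,\kappa)$-broadband, and suppose that
\[\sigma\ge d^{C_*},\qquad n\ge d^{C_*}\sigma^6.\]
Run (\ref{eq:EM}) from $\theta^{(0)}\sim\N(0,\varsigma^2\Id)$, independent of the data, where $d^{-1}\le\varsigma\le d$. Define $j_*$ by (\ref{eq:jstar}). Then with probability $1-o(1)$ as $d\to\infty$:
\begin{enumerate}[(a)]
\item For $\delta j_*\le j\le(1-\delta)j_*$, we have $\max_x|\langle\theta^{(j)},x\cdot\theta_*\rangle|\le d^{-1/3}\|\theta^{(j)}\|\,\|\theta_*\|$.
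\item For all $j\ge(1+\delta)j_*$, we have $\dist(\theta^{(j)},\O_{\theta_*})\le\delta\|\theta_*\|$.
\item The minimizers of $R_n$ form a single orbit $\O_{\hat\theta}$, with $\dist(\hat\theta,\O_{\theta_*})\le d^{-2}$. For all $j\ge\sigma^7$,
\[\dist(\theta^{(j)},\O_{\hat\theta})\le\exp(-j/\sigma^4).\]
\end{enumerate}
\end{theorem}

Throughout this section we write
\[h=\sigma^{-2},\qquad\iota=\sigma^{-1}+\sigma^3n^{-1/2},\qquad\cB=\{\theta:\|\theta\|\le d^3\}.\]
The constants $C$ do not depend on $C_*$, which is chosen last. Thus any quantity of the form $d^C\iota$ may be taken smaller than any fixed negative power of $d$.

\subsection{Expansion of the empirical risk}

We use the following computation from \cite[Section 4.2]{FSWW}, valid when the group action has mean zero. Expand $\E R_n$ formally in powers of $\sigma^{-1}$, using the cumulant series in $x$. Through order six, the result is $\sigma^{-4}S_2+\sigma^{-6}S_3$, where
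\begin{align*}
S_2&=\tfrac14\E_x\langle\theta,x\cdot\theta\rangle^2-\tfrac12\E_x\langle\theta_*,x\cdot\theta\rangle^2,\\
S_3&=-\tfrac16\E_x\langle\theta_*,x\cdot\theta\rangle^3+\tfrac1{12}\E_x\langle\theta,x\cdot\theta\rangle^3\\
&\quad+\E_{x,y}\Big[\langle x\cdot\theta,y\cdot\theta\rangle\Big(\tfrac12\langle\theta_*,x\cdot\theta\rangle\langle\theta_*,y\cdot\theta\rangle-\tfrac13\langle\theta,x\cdot\theta\rangle\langle\theta,y\cdot\theta\rangle\Big)\Big].
\end{align*}
All terms of $S_3$ except the first depend only on the numbers $\|\theta[k]\|$ and $|\theta_*[k]^*\theta[k]|$. They are therefore unchanged when the Fourier coefficients are multiplied by phases. The next lemma is a version of this expansion with errors that are polynomial in $d$.

\begin{lemma}\label{lem:expand}
With probability $1-O(1/d)$, there are Hermitian matrices $\Sigma_k=\overline{\Sigma_{-k}}$ such that, on $\cB$,
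\[\sigma^4R_n=F+h(S_3+\cE),\qquad F(\theta)=\sum_{k\ne0}\Big(\tfrac14\|\theta[k]\|^4-\tfrac12\theta[k]^*\Sigma_k\theta[k]\Big),\]
where $\|\Sigma_k-\theta_*[k]\theta_*[k]^*\|\le d^C\iota$ and $\|\cE\|_{C^2(\cB)}\le d^C\iota$.
\end{lemma}
\begin{proof}
By shift invariance we may take $Y_i=\theta_*+\sigma\eps_i$. The derivatives of $f\mapsto\log\E_xe^{f(x)}$ are joint cumulants under a tilted law. So those of order at most seven are bounded by an absolute constant, as multilinear forms on $\ell^\infty$. Expand to order six at $f(x)=\sigma^{-2}\langle Y_i,x\cdot\theta\rangle$. The remainder has $C^2(\cB)$ norm at most $\sigma^{-7}d^C(1+\|\eps_i\|)^7$.

The Taylor polynomial has the form $\sum_{l=2}^{12}\sigma^{-l}P_l(\eps_i,\theta)$. Each $P_l$ has degree at most six in $\theta$, and its coefficients have second moments at most $d^C$. By Markov's inequality, the averaged remainder and the terms $l\ge7$ are at most $d^C\sigma^{-7}$. By Chebyshev's inequality, for $l\le6$ the sample average of $P_l$ is within $d^Cn^{-1/2}$ of its mean. Each of these bounds fails with probability $O(1/d)$. The means produce $S_2$ and $S_3$, and the fluctuations for $3\le l\le6$ are absorbed into $\cE$. The fluctuation for $l=2$ is a quadratic form, which is absorbed by setting
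\[\Sigma_k=\theta_*[k]\theta_*[k]^*+\sigma^2\Big(\frac1n\sum_i\eps_i[k]\eps_i[k]^*-\Id\Big).\qedhere\]
\end{proof}

We condition on data satisfying Lemma \ref{lem:expand}. Let $\lambda_k$ be the top eigenvalue of $\Sigma_k$, and let $a_k$ be its unit eigenvector with $a_k^*\theta_*[k]>0$. Then $\|\sqrt{\lambda_k}a_k-\theta_*[k]\|\le d^C\iota$, and the other eigenvalues are $O(d^C\iota)$. We use the coordinates
\[\theta[k]=z_k(r_ka_k+w_k),\quad r_k>0,\quad w_k\perp a_k,\qquad y=\big(r_k-\sqrt{\lambda_k},\,w_k\big)_{k\in\cI}.\]
In these coordinates,
\begin{equation}\label{eq:F}
F-\min F=\sum_{k\ne0}\Big(\tfrac14(\|\theta[k]\|^2-\lambda_k)^2+\tfrac12w_k^*(\lambda_k-\Sigma_k)w_k\Big).
\end{equation}
This does not depend on $t$, and it is strongly convex in $y$ near $y=0$. Denoting the next iterate by a superscript $+$, an EM step is
\begin{equation}\label{eq:step}
\theta^+[k]=\big(1+h(\Sigma_k-\|\theta[k]\|^2)\big)\theta[k]-h^2\,\nabla(S_3+\cE)[k].
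\end{equation}
The first term preserves $t$, and the second is $O(h^2d^C)$ in $C^1(\cB)$.

\subsection{Reduction to the phase flow}

\begin{lemma}\label{lem:fast}
With probability $1-O(1/d)$ over $\theta^{(0)}$, all iterates lie in $\cB$, and there is $j_0\le Ch^{-1}\log(1/h)$ such that $\|z^{(j_0)}-z^{(0)}\|\le d^C\iota$ and $\|y^{(j)}\|\le hd^C$ for all $j\ge j_0$.
\end{lemma}
\begin{proof}
With the stated probability, initially $\|\theta\|\le2d^2$ and all $r_k\ge d^{-2}$. By (\ref{eq:step}), $\|\theta[k]\|$ decreases whenever its square exceeds $2B$, so the iterates stay in $\cB$. Let $\varrho_k=\|w_k\|/r_k$, which is initially at most $2d^4$. While $r_k\ge d^{-5}$,
\[\varrho_k^+\le(1-ch)\varrho_k+h^2d^C,\qquad r_k^+=r_k\big(1+h(\lambda_k-r_k^2(1+\varrho_k^2))\big)+O(h^2d^C).\]
So $\varrho_k\le2d^4$ persists, and $r_k$ increases whenever $r_k\le cd^{-4}$. In particular $r_k\ge d^{-5}$ always. After $Ch^{-1}\log(1/h)$ steps, $\varrho_k\le hd^C$ from then on. The second recursion is then an Euler scheme for $r'=r(\lambda_k-r^2)$ with error $O(h^2d^C)$ per step. After as many steps again, $|r_k-\sqrt{\lambda_k}|\le hd^C$ from then on. Each step moves the phases by at most $h^2d^C$.
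\end{proof}

\begin{lemma}\label{lem:slow}
Fix $C_1$. On the set $\{\|y\|\le d^{C_1}\iota\}$, with $C$ depending also on $C_1$,
\begin{gather}
t^+=t+\tfrac12\sqrt d\,h^2\big(E(U^2)+g\big),\qquad\|g\|\le d^C\iota,\qquad\|\Delta g\|\le d^C(\iota\|\Delta z\|+\|\Delta y\|),\label{eq:tstep}\\
\|\Delta y^+\|\le(1-ch)\|\Delta y\|+h^2d^C\|\Delta z\|,\label{eq:ystep}\\
\sigma^6R_n=\mathrm{const}+h^{-1}(F-\min F)+\tfrac16d^2\cD(t)+O(d^C\iota).\label{eq:value}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{eq:step}),
\[t_k^+-t_k=-h^2r_k^{-1}\Im\big(\bar z_ka_k^*\nabla(S_3+\cE)[k]\big)+O(h^3d^C),\]
with an error bound that holds in $C^1$. Drop $\cE$, and replace $\theta[k]$, $a_k$ and $r_k$ by $z_k\theta_*[k]$, $\theta_*[k]/\sqrt{s_k}$ and $\sqrt{s_k}$. This changes the coefficient of $h^2$, and its $t$-derivative, by $O(d^C\iota)$. Its $y$-derivative is $O(d^C)$. After the replacement, the phase-invariant terms of $S_3$ contribute zero. The gradient of the first term of $S_3$ has $k$th Fourier coefficient $-\frac12\sqrt d\,H_k\theta_*[k]$. This proves (\ref{eq:tstep}). The same replacement gives (\ref{eq:value}), since the first term of $S_3$ becomes $-\frac16\sqrt d\sum_xU(x)^3$. Finally, (\ref{eq:ystep}) follows from (\ref{eq:step}) and the strong convexity of (\ref{eq:F}).
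\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Given the data, $t^{(0)}$ is uniform on $\T$. Apply Theorem \ref{thm:flow} to the flow started at $t^{(0)}$, with an accuracy $\delta'$ to be chosen. From step $j_0$ on, (\ref{eq:tstep}) is an Euler scheme for this flow with step $\frac12\sqrt d\,h^2$. Its initial error and its error per unit time are $O(d^C\iota)$. By (\ref{eq:Lip}) and Gr\"onwall's inequality, errors are amplified by at most $\exp(C\int(\Lambda+1))\le d^C$ up to time $\max(\tau_1,\tau_3)$. So EM tracks the flow to within $d^C\iota$ on this interval. The time $2/m$ corresponds to $j_*$ steps, and $j_0=o(j_*)$. Theorem \ref{thm:flow}(a) now gives part (a).

By Theorem \ref{thm:flow}(b) and Lemma \ref{lem:D}, we have $\cD\le C\delta'$ at some step between $j_0$ and $(1+\delta)j_*$. EM does not increase $R_n$, and $h^{-1}(F-\min F)\le hd^C$ after step $j_0$. So (\ref{eq:value}) gives $\cD\le C\delta'$ at all later steps, and Lemma \ref{lem:D} gives
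\begin{equation}\label{eq:trapped}
\min_x\Omega_x(t^{(j)})\le C\delta'\qquad\text{for all }j\ge(1+\delta)j_*.
\end{equation}
The constant here depends only on $B$. Taking $\delta'$ small proves (b).
\end{proof}

\subsection{Location of the MLE}

\begin{lemma}\label{lem:MLE}
With probability $1-o(1)$, every minimizer of $R_n$ satisfies $\|y\|\le d^C\iota$ and, after a shift, $\max_k|z_k-1|\le d^C\iota^{1/2}$.
\end{lemma}
\begin{proof}
With probability $1-O(1/d)$ we have $n^{-1}\sum_i\|Y_i\|\le\sigma d^2$. By (\ref{eq:EM}), all critical points then have norm at most $\sigma d^2$, and $R_n$ is $1$-Lipschitz on the ball of this radius.

Suppose $d^3\le\|\theta\|\le\sigma d^2$, and let $p_\theta$ be the density of a sample under $\theta$. The means of $\|Y\|^2$ under $p_\theta$ and $p_{\theta_*}$ differ by at least $d^6/2$, and its second moments are at most $C\sigma^4d^8$. By Cauchy-Schwarz, $\int\sqrt{p_\theta p_{\theta_*}}\le1-\sigma^{-4}$. Markov's inequality for the square root of the likelihood ratio gives
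\[\P\big[R_n(\theta)\le R_n(\theta_*)+\sigma^{-4}\big]\le\exp(-n\sigma^{-4}/2).\]
Take a union bound over a $(\sigma^{-4}/2)$-net of this shell, of size at most $(C\sigma^5d^2)^D$. With probability $1-o(1)$, every minimizer lies in $\cB$.

Now compare a minimizer with the point $(y,t)=(0,0)$. Lemma \ref{lem:expand} gives $F-\min F\le hd^C$, so $\|y\|\le d^C\iota$ by (\ref{eq:F}). Then (\ref{eq:value}) gives $\cD\le d^C\iota$, and Lemma \ref{lem:D} applies.
\end{proof}

\subsection{Convergence to the MLE}

The bound (\ref{eq:trapped}) controls the phases only on average. A few phases may remain near $\pi$, where EM passes close to saddle points. We show that they all leave in polynomial time.

Fix $C_1$ so that the bounds on $y$ in Lemmas \ref{lem:fast} and \ref{lem:MLE} imply $\|y\|\le d^{C_1}\iota$. For a small constant $\delta_1$, let
\[\cW=\{\|y\|\le d^{C_1}\iota,\ \Omega_0\le\delta_1\},\qquad\ell=\tfrac12dh^2,\qquad\mu_k=d^{-1}\sum_js_js_{k-j}\in[c,C].\]
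For two points of $\cW$, write $|\Delta|=\max(\|\Delta z\|,\sigma\|\Delta y\|)$.

\begin{lemma}\label{lem:charts}
For $\delta_1$ sufficiently small, the following hold on $\cW$.
\begin{enumerate}[(a)]
\item If $\cos t_k\ge0$, then $\cos t_k^+\ge0$.
\item For each $k\in\cI$, choose the chart $\zeta_k=\tan(t_k/2)$ on $\{\cos t_k\ge0\}$, or the chart $\zeta_k=\cot(t_k/2)$ on $\{\cos t_k<0\}$. Then
\[\zeta_k^+=(1\mp\ell\mu_k)\zeta_k+\ell p_k,\]
with the minus sign in the first chart. For two points in the same charts, $\|\Delta p\|\le C\sqrt{\delta_1}\,|\Delta|$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\cW$ we have $\|z-1\|\le C\sqrt{\delta_1d}$. Since $d^{-1/2}H_k=d^{-1}\sum_js_js_{k-j}z_jz_{k-j}$, this gives $|d^{-1/2}H_k-\mu_k|\le C\sqrt{\delta_1}$. With the broadband condition, it also gives $\|U^\circ\|_\infty\le C\sqrt{\delta_1d}$. From $2(1-\cos t_k)=|z_k-1|^2$ we get $|\Delta U(0)|\le C\sqrt{\delta_1}\|\Delta z\|$. Hence
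\[\|\Delta H\|=\|(U_1+U_2)\Delta U\|\le C\sqrt{\delta_1d}\,\|\Delta z\|.\]
So (\ref{eq:tstep}) takes the form
\[t_k^+-t_k=\ell(-\mu_k\sin t_k+p'_k),\qquad\|p'\|_\infty\le C\sqrt{\delta_1},\quad\|\Delta p'\|\le C\sqrt{\delta_1}\,|\Delta|.\]
The drift at $t_k=\pm\pi/2$ points toward $0$, which proves (a). In each chart, $\sin t_k\cdot d\zeta_k/dt_k=\pm\zeta_k$. The charts are smooth and bi-Lipschitz on slightly larger arcs, so Taylor expansion gives (b).
\end{proof}

\begin{lemma}\label{lem:escape}
Let $T=\lfloor\sigma^7/4\rfloor$. Consider the points whose first $T$ EM iterates, together with the point itself, lie in $\cW$, and which have $\cos t_k<0$ for some $k$ after $T$ steps. This set has volume at most $\exp(-cd\sigma^3)$.
\end{lemma}
\begin{proof}
We prescribe expanding coordinates at their exit times, in the manner of Shilnikov's boundary value problem \cite{SSTC}. Let $J_k$ be the first step with $\cos t_k\ge0$, or $T$ if there is none. Divide the set into at most $d(T+1)^d$ classes, according to $(J_k)_{k\in\cI}$ and an index $k_0\in\cI$ with $\cos t_{k_0}<0$ throughout. To each point of a class, attach the data
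\[\big(\sigma y^{(0)},\ (z_k^{(J_k)})_{k\in\cI\setminus\{k_0\}}\big).\]
These data have $D-1$ real coordinates.

Take two points of one class whose data are at distance $\Theta$, and let $|\Delta|_j$ be their distance after $j$ steps. Choose $\lambda=1-c\ell$ larger than all the numbers $1-\ell\mu_k$ and $(1+\ell\mu_k)^{-1}$. Solve the recursion of Lemma \ref{lem:charts}(b) backward from $J_k$ in the second chart, and forward from $J_k$ in the first. This gives
\[|\Delta z_k^{(j)}|\le C\lambda^{|j-J_k|}|\Delta z_k^{(J_k)}|+C\ell\sum_{i<T}\lambda^{|i-j|}|\Delta p_k^{(i)}|.\]
By Minkowski's inequality and (\ref{eq:ystep}),
\begin{align*}
\|\Delta z^{(j)}\|&\le C\Theta+C\lambda^{T-j}+C\sqrt{\delta_1}\,\ell\sum_{i<T}\lambda^{|i-j|}|\Delta|_i,\\
\sigma\|\Delta y^{(j)}\|&\le\Theta+\sigma^{-1}d^C\max_{i\le j}|\Delta|_i.
\end{align*}
The sequence $\varphi_j=\Theta+\lambda^{(T-j)/2}$ is increasing and satisfies $\ell\sum_{i<T}\lambda^{|i-j|}\varphi_i\le C\varphi_j$. Divide by $\varphi_j$ and maximize over $j$. For small $\delta_1$ we conclude that $|\Delta|_0\le C(\Theta+r)$, where $r=\lambda^{T/2}\le\exp(-cd\sigma^3)$.

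Cover the data by at most $(C\sigma/r)^{D-1}$ cubes of side $r$. The points of the class with data in one cube form a set of diameter at most $d^Cr$. So the class has volume at most $\sigma^{CD}r$. Since $D\le d^2$, summing over the classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Take $\delta'$ in (\ref{eq:trapped}) small enough that $C\delta'\le\delta_1$, and let $j_1=\lceil2j_*\rceil$. The $d$ shifts of $\cW$ are at mutual distance at least $c\sqrt d$, by the broadband condition, and EM steps are small. So with probability $1-o(1)$, the iterates remain in a single shift of $\cW$ from step $j_1$ on.

On the convex set $\cB$, the EM map is the identity plus a map of $C^1$ norm $O(hd^C)$. It is therefore injective, with Jacobian determinant at least $\exp(-hd^C)$. Given the data, and on the event that the iterates stay in $\cB$, the density of $\theta^{(j_1)}$ is at most $d^D\exp(j_1hd^C)\le\exp(\sigma^2d^C)$. We apply Lemma \ref{lem:escape} to each shift of $\cW$. With probability $1-o(1)$, from step $j_1+T\le\sigma^7/2$ on, the iterates lie in a shift of
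\[\cW_+=\cW\cap\{\cos t_k\ge0\text{ for all }k\}.\]

For two points of $\cW_+$, Lemma \ref{lem:charts}(b) and (\ref{eq:ystep}) show that one EM step contracts $\max(\|\Delta\zeta\|,\sigma\|\Delta y\|)$ by a factor $1-c\ell$. The function $R_n$ is coercive, so it has minimizers. By Lemma \ref{lem:MLE}, each has a shift in $\cW_+$, and each is a fixed point of EM. Hence the minimizers form one orbit, which lies within $d^{-2}$ of $\O_{\theta_*}$. For $j\ge\sigma^7$, the distance of $\theta^{(j)}$ from this orbit is at most $C\sigma(1-c\ell)^{j/2}\le\exp(-j/\sigma^4)$.
\end{proof}

\subsection{General signals and noise levels}

Consider the following procedure. From half of the samples, compute the estimates $\wt s_k$ of $s_k$ given by the sample mean of $\|Y_i[k]\|^2-q\sigma^2$. In the other half, divide $Y_i[k]$ by $\wt s_k^{\,1/2}$, and add independent Gaussian noise that raises the noise level at every frequency to $\sigma_1=d^{C_*+2}(1+\sigma)$. Here $C_*$ is the constant of Theorem \ref{thm:main} for $(B,\kappa,\delta)=(2,1/4,1/4)$. Run $\lceil2\sigma_1^7\rceil$ steps of EM on these data from $\N(0,\Id)$, and multiply the $k$th Fourier coefficient of the result by $\wt s_k^{\,1/2}$.

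\begin{corollary}\label{cor:general}
There is an absolute constant $C$ such that the following holds. Let $\|\theta_*\|^2=d$ and $\min_{k\ne0}s_k\ge d^{-2}$, let $\sigma>0$ be arbitrary, and let $n\ge d^C(1+\sigma)^6$. With probability $1-o(1)$, the output of this procedure is within $1/d$ of $\O_{\theta_*}$.
\end{corollary}
\begin{proof}
By Chebyshev's inequality, with probability $1-o(1)$ we have $|\wt s_k/s_k-1|\le1/d$ for all $k\ne0$. On this event, the noise level after filtering is at most $2d\sigma\le\sigma_1$. The filter commutes with shifts. So, given the first half of the samples, the new data follow (\ref{eq:model}) at noise level $\sigma_1$, for a signal with power spectrum $1+O(1/d)$. After rescaling by a factor $1+O(1/d)$, this signal is $(2,1/4)$-broadband. By Theorem \ref{thm:main}(c), EM recovers its orbit to within $2d^{-2}$. Undoing the filter multiplies the error by at most $\sqrt{2d}$.
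\end{proof}

\end{document}
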